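\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mques}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathrm H}
\newcommand{\D}{\mathrm D}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\RCH}{\overline{\mathrm{CH}}}
\newcommand{\GD}{\mathrm{GDCH}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Wr}{\mathrm{Wr}}
\DeclareMathOperator{\Sym}{Sym}
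\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[The Franchetta property for all powers]{The Franchetta property for all powers of the Fano variety of lines on a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Fano variety of lines on a smooth cubic hypersurface of dimension $n$. Fu, Laterveer and Vial proved that generically defined cycles on $F$ and on $F\times F$ are determined by their cohomology classes. For $n\geq5$ we extend this to every power $F^m$, for cycles of codimension less than $3n-6$ or of dimension less than $2n-4$. When $m\leq2$, these are all cycles. We then show that the statement fails in every remaining codimension, with the possible exception of eight values of $n$, the largest being $29$. The counterexamples come from the locus of five points on a line of the cubic.
\end{abstract}

\maketitle

\section{Introduction}

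\subsection{The Franchetta property}
Let $\mathcal Y\to B$ be a smooth projective family over a smooth complex variety. A cycle class on a fiber $Y$ is \emph{generically defined} if it is restricted from $\mathcal Y$. Such classes form a subring $\GD^*(Y)\subset\CH^*(Y)$. The family has the \emph{Franchetta property in codimension $k$} if $\GD^k(Y)\to\HH^{2k}(Y,\Q)$ is injective for all fibers, and the \emph{Franchetta property} if this holds for every $k$. The notion originates in a question of O'Grady on K3 surfaces \cite{OG}.

From now on, $B$ parameterizes the smooth cubic hypersurfaces $X\subset\PP^{n+1}$. We write $\mathcal X^m\to B$ and $\mathcal F^m\to B$ for the $m$-th fiber powers of the universal cubic and of its relative Fano variety of lines. The fibers $F$ of $\mathcal F\to B$ have dimension $2n-4$.

The main theorem of Fu--Laterveer--Vial \cite[Theorem 1]{FLV} says that $\mathcal F$ and $\mathcal F^2$ have the Franchetta property. The hyper-K\"ahler case $n=4$ had been treated in \cite{FLV0}, and related results on tautological cycles are due to Diaz \cite{Diaz}. The property was later established for $\mathcal X^m$ with $m\leq4$ \cite[Theorem 2]{FLV2}.

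\subsection{Higher powers}
We study all the powers $\mathcal F^m$ for $n\geq5$. Put
\[\mathcal E=\{6,9,11,14,16,19,24,29\}.\]

\begin{mthm}\label{T:main}
Let $n\geq5$ and $m\geq1$.
\begin{enumerate}[$(i)$]
\item If $k<3n-6$ or $k>(m-1)(2n-4)$, then $\mathcal F^m\to B$ has the Franchetta property in codimension $k$.
\item If $n\notin\mathcal E$ and $3n-6\leq k\leq(m-1)(2n-4)$, then $\mathcal F^m\to B$ does not have the Franchetta property in codimension $k$.
\end{enumerate}
\end{mthm}

For $m\leq2$, part $(i)$ covers every $k$ and is the theorem of \cite{FLV}, on which our proof builds. For $n\notin\mathcal E$, in particular for all $n\geq30$, Theorem \ref{T:main} decides the Franchetta property for every power and in every codimension.

\subsection{Five points on a line}
Let $h$ be the hyperplane class of $X$, and let
\[\pi=\Delta_X-\frac13\sum_{i=0}^nh^i\times h^{n-i}\]
be the projector onto the primitive cohomology. Let $\Gamma\subset X^5$ be the variety of quintuples lying on a line contained in $X$. It is irreducible of dimension $2n+1$. The class
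\[\rho=\pi^{\otimes5}_*[\Gamma]\in\CH^{3n-1}(X^5)\]
is generically defined. For $n\neq2$ it is homologically trivial, because $\pi^{\otimes5}$ acts as zero on cohomology outside degree $5n$. Part $(ii)$ of Theorem \ref{T:main} is deduced from the following result.

\begin{mthm}\label{T:rho}
If $n\geq5$ and $n\notin\mathcal E$, then $\rho\neq0$ for a very general cubic $X$.
\end{mthm}

Thus the bounds on the powers in \cite{FLV} and \cite{FLV2} are both optimal.

\begin{mcor}
Let $n\geq5$ and $n\notin\mathcal E$. Then $\mathcal F^m\to B$ has the Franchetta property if and only if $m\leq2$, and $\mathcal X^m\to B$ has it if and only if $m\leq4$.
\end{mcor}

The closest earlier non-vanishing result that we know of concerns $n=3$: Collino--Naranjo--Pirola \cite{CNP} showed that the normal function of the cycle $F-F^-$ in the intermediate Jacobian is not torsion. Our construction does not reach the dimensions in $\mathcal E$, and we leave the following open.

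\begin{mques}
Is $\rho\neq0$ for a very general cubic of dimension $n\in\mathcal E$?
\end{mques}

A positive answer would remove the restriction on $n$ from Theorem \ref{T:main}$(ii)$.

\subsection{Organization of the paper}
Section \ref{S:gen} collects known facts on the motives of $X$ and $F$. In Section \ref{S:small} we prove Theorem \ref{T:main}, granting Theorem \ref{T:rho}. We use the stratification method of \cite{FLV0,FLV2}, with dimension estimates in place of a description of the strata.

In Section \ref{S:bundles} we show that the vanishing of $\rho$ would force a relation on cubic bundles over $\PP^1$. The tool is a version for Chow groups of dimensional reduction, which is familiar for derived categories \cite{Orlov,Hirano} and for cohomology \cite{Davison}.

In Section \ref{S:fermat} we apply this relation to bundles of Fermat cubics and contradict it by Mumford's argument \cite{Mumford}. The differential form that we use is the Abel--Jacobi image of a class of Carlson--Griffiths type \cite{CG}. Such forms were studied for families of lines by Kuznetsov--Manivel--Markushevich \cite{KMM}.

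\subsection{Notation and conventions}
We work over $\C$, and Chow groups have rational coefficients. Throughout, $n\geq5$, $V$ is a vector space of dimension $N=n+2$, and $X=\{f=0\}\subset\PP(V)$. We use the standard \emph{specialization principle}: for a flat family over a smooth irreducible base, a cycle class on the total space vanishes on a very general fiber if and only if it vanishes on the generic fiber, and it then vanishes on all fibers (cf.\ \cite[\S20.3]{Fulton}).

\section{Generalities on the motive of a cubic}\label{S:gen}

In this section and the next, $X$ is very general.

\subsection{The primitive motive}
Let $L=(X,\pi,1)$ be the primitive motive, twisted so as to have weight $n-2$. We denote its groups of generically defined cycles by
\[\D^k(j)=\pi^{\otimes j}_*\GD^{k+j}(X^j)\subset\CH^k(L^{\otimes j}),\qquad
\D_i(j)=\pi^{\otimes j}_*\GD_{i+j}(X^j).\]
Thus $\D_i(j)=\D^k(j)$ when $i+k=j(n-2)$.

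The projector $\pi^{\otimes j}$ kills every class restricted from $\PP(V)\times X^{j-1}$, and likewise for the other factors. If $\iota$ is the inclusion of $X^j$ in this product, then $3h_1\gamma=\iota^*\iota_*\gamma$. Hence $\pi^{\otimes j}_*$ factors through
\[\CH^*(X^j)/(h_1,\dots,h_j)=\CH^*(\widehat X^j),\qquad \widehat X=\{f=0\}\setminus\{0\}\subset V.\]

By \cite[Theorem 2]{FLV2}, the group $\D^*(j)$ injects into cohomology for $j\leq4$. The cohomology of $L^{\otimes3}$ contains no nonzero Hodge class \cite[proof of Lemma 5.5]{FLV}. Therefore
\begin{equation}\label{E:34}
\D_*(3)=0,\qquad \D_i(4)=0\quad\text{for }i\neq2n-4.
\end{equation}

\begin{lem}\label{L:coniveau}
Let $c=2$ for $5\leq n\leq7$, $c=3$ for $8\leq n\leq13$, $c=4$ for $14\leq n\leq19$, and $c=5$ for $n\geq20$. Then $\D^i(j)=\D_i(j)=0$ for $i<(c-1)j$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.6]{ELV}, we have $\CH_i(X)=\Q$ whenever $\binom{i+3}{2}\leq n+1$. By \cite{Otw}, we also have $\CH_2(X)=\Q$ for $n=8$. So $\CH_i(X)=\Q$ for all $i<c$.

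Apply $\mathrm{id}\otimes\pi$ to the generalized decomposition of the diagonal \cite[Theorem 10.29]{Voisin}. This shows that $\pi$ is represented by a cycle supported on $T\times X$, with $T$ of codimension at least $c$. By symmetry, it is also represented by a cycle on $X\times T$. Hence $\pi^{\otimes j}$ kills all cycles of dimension or codimension less than $cj$.
\end{proof}

\subsection{The Fano variety of lines}
By \cite[Theorem 3]{FLV2}, there are positive integers $a_l$ and an isomorphism of Chow motives
\begin{equation}\label{E:F}
\h(F)\simeq\Sym^2L\oplus\bigoplus_{l=0}^{n-2}L(-l)\oplus\bigoplus_{l=0}^{2n-4}\mathbf 1(-l)^{\oplus a_l}.
\end{equation}
This isomorphism and its inverse can be chosen generically defined. Indeed, both sides are generically defined summands of sums of twists of $\h(F)$ \cite[Proposition 5.10]{FLV}. Every morphism of Hodge structures between two such summands lifts uniquely to a generically defined correspondence \cite[Theorem 5.2]{FLV}.

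\section{Cycles of small dimension or codimension}\label{S:small}

\subsection{Statement of the vanishing theorem}

\begin{thm}\label{T:vanish}
Let $j\geq5$. Then $\D^k(j)=0$ for $k<3n-6$, and $\D_i(j)=0$ for $i<2n-4$.
\end{thm}

Note that $\rho$ lies in $\D^{3n-6}(5)=\D_{2n-4}(5)$.

\begin{proof}[Proof of Theorem \ref{T:main}, granting Theorems \ref{T:rho} and \ref{T:vanish}]
By specialization, we may take $X$ very general. By \eqref{E:F}, the motive $\h(F^m)$ is a direct sum of generically defined summands of motives $L^{\otimes j}(-l)$ with
\[0\leq l\leq m(2n-4)-j(n-2).\]
Accordingly, $\GD^k(F^m)$ is a direct sum of subgroups of groups $\D^{k-l}(j)=\D_i(j)$ with $i\leq m(2n-4)-k$. Those with $j\leq4$ inject into cohomology. Under the hypothesis of $(i)$, those with $j\geq5$ vanish. This proves $(i)$.

In $(ii)$ we have $m\geq3$. For $0\leq l\leq n-2+(m-3)(2n-4)$, the motive
\[\Sym^2L\otimes\Sym^2L\otimes L(-l)\]
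is a generically defined summand of $\h(F^m)$. Since $\rho$ is symmetric, it defines a nonzero, homologically trivial, generically defined class of codimension $3n-6+l$ on this summand. These codimensions fill the interval in $(ii)$.
\end{proof}

\subsection{A stratification}
For $v=(v_1,\dots,v_j)\in(V\setminus0)^j$, let $C\subset\C^j$ be the image of the evaluation map $V^*\to\C^j$. Its dimension $r$ is the rank of the family $(v_\alpha)$. Let $s$ be the rank of the family of cubes $v_\alpha^3\in\Sym^3V$. This is the number of conditions that the points $[v_\alpha]$ impose on cubics. The linear relations between the cubes depend only on $C$.

Stratify $(V\setminus0)^j$ by $r$ and by the ranks of all subfamilies of cubes. The boundary of a stratum lies in strata for which the sum of these ranks is smaller. Each stratum $S$ is open in the total space of the bundle $V\otimes C$ over a locally closed subset $\Theta\subset\Gr(r,j)$, and $\Theta$ is stable under the torus $\Gm^j$. We call $S$ \emph{dependent} if every cube is in the span of the others. Equivalently, the cubes satisfy a relation in which all coefficients are nonzero.

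Consider
\[\mathcal Y=\{(f,v)\in\Sym^3V^*\times(V\setminus0)^j: f(v_1)=\dots=f(v_j)=0\}.\]
Over $S$ this is a vector subbundle of corank $s$ in the trivial bundle. The group $\CH_*(\Theta)$ is spanned by torus-stable subvarieties $T$ \cite[Theorem 1]{FMSS}. By localization, $\CH_*(\mathcal Y)$ is spanned by the closures $y(S,T)$ of the inverse images of these $T$ in $\mathcal Y|_S$. Restricting $y(S,T)$ to $\widehat X^j$ and applying $\pi^{\otimes j}$ gives an element of $\D_i(j)$, where
\begin{equation}\label{E:dim}
i+2j=\dim T+rN-s.
\end{equation}
These elements span $\D_*(j)$.

\begin{lem}\label{L:strata}
The elements coming from dependent strata span $\D_*(j)$. For these, $2r\leq j$ and
\[rN\leq i+2j\leq rN+r(j-2r).\]
\end{lem}

\begin{proof}
Suppose that on $S$ some cube, say $v_1^3$, is not in the span of the others. Define $y'(S,T)$ like $y(S,T)$, but without the equation $f(v_1)=0$. Its intersection with the divisor $f(v_1)=0$ is $y(S,T)$ plus a cycle supported over the boundary of $S$. On $\widehat X^j$ this intersection is restricted from $(V\setminus0)\times\widehat X^{j-1}$, so $\pi^{\otimes j}$ kills it. The first assertion follows by induction on the sum of the ranks.

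Now let $S$ be dependent, let $C\in\Theta$, and let $(\lambda_\alpha)$ be a relation between the cubes with nonzero coefficients. If $\mu\in\Gm^j$ stabilizes $C$, then $(\mu_\alpha^3\lambda_\alpha)$ is again a relation. So the stabilizer has dimension at most $j-s$, and $\dim T\geq s$. By \eqref{E:dim}, this is the lower bound.

Let $\Theta_0\subset\Theta$ consist of the subspaces on which $\sum x_\alpha^3$ vanishes. The set of $(C,\mu)\in\Theta\times\Gm^j$ with $\mu C\in\Theta_0$ is isomorphic to $\Theta_0\times\Gm^j$. Its fibers over $\Theta$ are nonempty of dimension $j-s$. Thus $\dim\Theta-s=\dim\Theta_0$.

Take $C\in\Theta_0$, and let $w\in C$ have no zero entry. Then $C$ is isotropic for the nondegenerate form $\sum w_\alpha x_\alpha^2$, so $2r\leq j$. After renumbering, $C$ has a basis $c_1,\dots,c_r$ with $c_{a,\alpha}=\delta_{a\alpha}$ for $\alpha\leq r$. All bases of subspaces in $\Theta_0$ satisfy the $r^2$ equations $\sum_\alpha c_{a,\alpha}^2c_{b,\alpha}=0$. At the chosen basis, their Jacobian matrix with respect to the entries $c_{b,a}$, $1\leq a,b\leq r$, is diagonal and invertible. So the space of bases has dimension at most $rj-r^2$, and $\dim\Theta_0\leq rj-2r^2$. This is the upper bound.
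\end{proof}

\subsection{Proof of Theorem \ref{T:vanish}}
\emph{Small codimension.} Suppose that $\D^k(j)\neq0$ with $k\leq3n-7$. Since $k=j(n-2)-i$, Lemma \ref{L:strata} provides $r\leq\min(j/2,n+2)$ such that
\begin{equation}\label{E:codim}
k-(3n-6)\geq(n-r)(j-r-3)+(r-2)(r-3).
\end{equation}
We have $j\geq r+3$, because $j\geq\max(5,2r)$. If $r\leq n$, the right-hand side is therefore nonnegative. Suppose that $r>n$. Lemma \ref{L:coniveau} gives $j\leq k$, whence $j-r-3\leq2n-11$. The right-hand side of \eqref{E:codim} is then at least
\[-2(2n-11)+(n-1)(n-2)=n^2-7n+24>0.\]
Both cases contradict $k\leq3n-7$.

\medskip
\emph{Small dimension.} We prove by induction on $j\geq3$ that $\D_i(j)=0$ for $i<2n-4$. The cases $j=3,4$ are \eqref{E:34}. Let $j\geq5$, and consider the generator attached to $(S,T)$, with $S$ dependent.

Suppose first that two of the points coincide on $S$, say the first two. The generator is then $\pi^{\otimes j}_*\Delta_{12*}\gamma$ with $\gamma\in\GD^*(X^{j-1})$. Write
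\[\gamma=(\pi\otimes\mathrm{id})_*\gamma+\sum_a h^a\times\gamma_a,\qquad\gamma_a\in\GD^*(X^{j-2}).\]
The correspondence $\pi^{\otimes2}\circ\Delta_*\circ\pi$ lies in $\D_*(3)=0$, and $\pi^{\otimes2}_*\Delta_*h^a=0$ for $a>0$. So the generator equals $\pi\times\pi^{\otimes(j-2)}_*\gamma_0$. The second factor lies in $\D_{i-n+2}(j-2)$, which vanishes by induction.

We may thus assume that the points are distinct, so that $r\geq2$. If $r=2$, then $s=4$ and $\Theta$ is open in an affine space of dimension $2j-4$. Only $T=\Theta$ is needed as a generator, and \eqref{E:dim} gives $i=2n-4$, which is outside our range.

Let $r\geq3$, and suppose that the generator is nonzero. Lemmas \ref{L:strata} and \ref{L:coniveau} give $i+2j\geq3N$ and $i\geq(c-1)j$. Hence
\[3N\,\frac{c-1}{c+1}\leq i\leq2N-9.\]
This forces $N\geq9$ if $c=2$, $N\geq18$ if $c=3$, and $N\geq45$ if $c=4$. It is impossible if $c=5$. The only case left is $n=7$, with $r=3$, $i=j=9$ and $\dim T=s$.

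In that case, the stabilizer of $C\in\Theta$ consists of scalars. Otherwise the $v_\alpha$ would be eigenvectors of a non-scalar automorphism of their span, and a one-dimensional eigenspace would contain a $v_\alpha$ outside the span of the others. So $8\leq\dim T=s\leq8$. We thus have nine points in a plane, any eight of which impose independent conditions on cubics, and every cubic through eight of them contains the ninth.

In particular, no five are collinear and no eight lie on a conic. If four were collinear, then every conic through four of the other five would contain the fifth, and those five would be collinear. If seven lay on a conic, then every line through one of the other two would contain both. So a line contains at most three of the points, and a conic at most six. It follows that the pencil of cubics through the nine points has no fixed component, and they form its base locus.

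By the Cayley--Bacharach theorem, forgetting $v_9$ makes $\Theta$ a $\Gm$-torsor over an open subset of $\Gr(3,8)$. This subset lies in the union of the two affine charts on which $v_1,v_2,v_3$, respectively $v_1,v_2,v_4$, are independent. On that union, any product of two classes of positive codimension vanishes. As $\CH^*(\Gr(3,8))$ is generated in degrees at most $3$, we get $\CH_8(\Theta)=\CH^8(\Theta)=0$. So no generator is needed for this stratum either.\qed

\section{From cubic hypersurfaces to cubic bundles}\label{S:bundles}

\subsection{Dimensional reduction}
For a regular function $\phi$ on a scheme $M$ of finite type over a field, put
\[\RCH_i(M,\phi)=\operatorname{coker}\bigl(\phi^!\colon\CH_{i+1}(M)\to\CH_i(\phi^{-1}(0))\bigr),\]
where $\phi^!$ is the refined intersection with $0\in\A^1$. Proper push-forwards and Gysin maps pass to these groups. For $M'\subset M$ closed, the sequence
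\[\RCH_i(M',\phi)\to\RCH_i(M,\phi)\to\RCH_i(M\setminus M',\phi)\to0\]
is exact. We have $\RCH_i(M,0)=\CH_i(M)$. If $M$ is open in an affine space and $i+1<\dim M$, then $\RCH_i(M,\phi)=\CH_i(\phi^{-1}(0))$.

\begin{lem}\label{L:red}
Let $E\to M$ be a vector bundle of rank $e$. Let $q$ be a section of $E^*$ with zero locus $Y$, regarded as a function on $E$, and let $\phi_0$ be a function on $M$. Then pull-back to $E|_Y$ followed by push-forward is an isomorphism
\[\RCH_i(Y,\phi_0)\simeq\RCH_{i+e}(E,\phi_0+q).\]
\end{lem}

\begin{proof}
Put $\phi=\phi_0+q$. Consider the localization sequences for $E|_Y\subset E$ and for $E|_Y\cap\phi^{-1}(0)\subset\phi^{-1}(0)$, extended one step to the left by Chow groups with $K_1$-coefficients \cite{Rost}. The map $\phi^!$ is a morphism between these sequences. Over $M\setminus Y$, the scheme $\phi^{-1}(0)$ is an affine subbundle of $E$. By homotopy invariance, $\phi^!$ is an isomorphism on the two terms supported over $M\setminus Y$. A diagram chase gives $\RCH_*(E|_Y,\phi_0)\simeq\RCH_*(E,\phi)$. We conclude by homotopy invariance over $Y$.
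\end{proof}

\begin{lem}\label{L:swap}
Let $M$ be a smooth irreducible variety, and let $s_1$, $s_2$ be sections of a vector bundle $E$ and of its dual. Assume that the zero scheme $Z(s_2)$ has the expected codimension. Then, in $\RCH_*(M,\langle s_1,s_2\rangle)$, the class $[Z(s_2)]$ is represented by a cycle supported on $Z(s_1)$.
\end{lem}

\begin{proof}
Equip the total space of $E\oplus E^*$ with the pairing function. By Lemma \ref{L:red}, its group $\RCH$ in dimension $\dim M+\operatorname{rk}E$ is spanned by $[0\oplus E^*]$. So $[E\oplus0]$ is a multiple of that class. Apply the refined Gysin map of the section $(s_1,s_2)$.
\end{proof}

\subsection{A cycle independent of the cubic}
Let $\Sigma\subset\Gr(2,5)$ be the Fano surface of the Fermat cubic threefold. It is smooth and irreducible. Put
\[Z=\bigcup_{C\in\Sigma}V\otimes C\subset V\otimes\C^5=V^5.\]
This variety has dimension $2N+2$. For every cubic form $f$ on $V$, the function $\mathbf f(v)=\sum_{\alpha=1}^5f(v_\alpha)$ vanishes on $Z$.

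\begin{lem}\label{L:Z}
If $\rho=0$ for very general $X$, then $[Z]=0$ in $\RCH_{2N+2}(V^5,\mathbf f)$ for every nonzero cubic form $f$.
\end{lem}

\begin{proof}
By specialization, we may take $f$ very general. Let $\widehat\Gamma\subset V^5$ be the closed cone over $\Gamma$, of dimension $2N+2$. Since $\rho=0$, the class $[\Gamma]$ is a sum of classes of the form $h^a\times\gamma$, up to permuting the factors. Taking cones preserves rational equivalence and products. For $a>0$ the cone over $h^a$ is rationally trivial. For $a=0$ the cone over $X\times\gamma$ is $\mathbf f^![V\times\widehat\gamma]$. Hence $[\widehat\Gamma]=0$ in $\RCH_*(V^5,\mathbf f)$.

Let $M$ be the total space of $V\otimes C$ over $\Gr(2,5)$. It maps properly to $V^5$. A point $v\in\operatorname{Hom}(C^*,V)$ of $M$ defines $s_1=f\circ v\in\Sym^3C$, and the Fermat form defines $s_2\in\Sym^3C^*$. We have $\langle s_1,s_2\rangle=\mathbf f$. Moreover, $Z(s_2)$ maps birationally onto $Z$, and $Z(s_1)$ maps into $\widehat\Gamma$ because $X$ is covered by lines. By Lemma \ref{L:swap}, $[Z]$ is a multiple of $[\widehat\Gamma]$.
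\end{proof}

\subsection{Cubic bundles over the line}
Let $\Conf\subset\A^5$ be the set of $t=(t_\alpha)$ with distinct entries, and put $\ell_\alpha(t)=\prod_{\beta\neq\alpha}(t_\alpha-t_\beta)^{-1}$. By Lagrange interpolation, for $0\leq e\leq3$ and $x\in\C^5$,
\begin{equation}\label{E:lagrange}
\sum_\alpha x_\alpha t_\alpha^i=0\ \ (0\leq i\leq e)\iff x_\alpha=\ell_\alpha(t)Q(t_\alpha)\text{ for a polynomial $Q$ of degree}\leq3-e.
\end{equation}

Suppose that $N=a+3b-1$ with $a,b\geq2$. Put $U=\C^a$ and $\KK=(U\otimes\OO)\oplus\OO(-1)^b$ on $\PP^1$. Over $\A^1$ we use fiber coordinates $(u,y)\in U\times\C^b$. The cubic forms on $\KK$ are the functions $g(u,y,ty)$, where $g$ is a cubic form on $U\oplus\C^{2b}$. The sections of $\KK(\infty)$ are the pairs $(u(t),y)$ with $\deg u\leq1$ and $y$ constant. They form a space of dimension $d=2a+b$.

Let $W\to\Conf$ be the vector bundle with fibers $W_t=\bigoplus_\alpha\KK_{t_\alpha}$. It carries the function $\mathbf g=\sum_\alpha g(u_\alpha,y_\alpha,t_\alpha y_\alpha)$. Define
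\[Z_W=\bigl\{\bigl(t,(\mu_\alpha\theta(t_\alpha))_\alpha\bigr):t\in\Conf,\ \theta\in\HH^0(\KK(\infty)),\ \mu_\alpha^3=\ell_\alpha(t)\bigr\}\subset W.\]
It has dimension $d+5$. Its fiber over $t$ is a union of $3^4$ linear spaces.

\begin{prop}\label{P:bundle}
Assume that $\rho=0$ for very general $X$. Then there is a rational combination $\zeta$ of cones in $U^5$, with $\zeta=0$ if $b\geq3$, such that
\[[Z_W]=\Conf\times\zeta\quad\text{in }\CH_{d+5}(\mathbf g^{-1}(0))\]
for every $g$ with $\mathbf g\neq0$.
\end{prop}

\begin{proof}
Choose coordinates $u_1,\dots,u_a$, $y_1,\dots,y_b$, $y'_1,\dots,y'_b$, $x_2,\dots,x_b$ on $V$, and put
\[f=g(u,y,y')+\sum_{i=2}^bx_iq_i,\qquad q_i=y_1y_i'-y_1'y_i.\]
On $V^5$ each coordinate becomes a vector in $\C^5$, and we multiply such vectors entry by entry. Let $O\subset V^5$ be the open set where $y_1$ has no zero entry and $t=y_1'/y_1$ belongs to $\Conf$. Let $W^\circ\subset W$ be the open set where $y_1$ has no zero entry. On $O$, the equations $q_i=0$ read $y_i'=ty_i$. So Lemma \ref{L:red}, applied to the variables $x_i$, gives
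\begin{equation}\label{E:red}
\RCH_{d+5}(W^\circ,\mathbf g)\simeq\RCH_{2N+2}(O,\mathbf f).
\end{equation}

\emph{Step 1: $[Z_W]$ vanishes on $W^\circ$.} Let $M\subset O$ be the closed subset where the plane $C=\langle y_1,ty_1\rangle$ belongs to $\Sigma$ and contains all $u_i,y_i,y_i'$. It is open in a vector bundle over $\Sigma$. By \eqref{E:lagrange}, the condition $C\in\Sigma$ says that $y_1^3$ is proportional to $\ell(t)$, and then
\[C^\perp=\{y_1^2Q(t):\deg Q\leq2\}\]
for the standard scalar product on $\C^5$. The linear map $(y_i,y_i')\mapsto q_i$ sends $C\oplus C$ onto $C^\perp$, and its kernel is spanned by $(y_1,y_1')$.

On $M$ the contribution of $g$ to $\mathbf f$ vanishes. Hence $\mathbf f=\langle s_1,s_2\rangle$ with
\[s_1=(x_i\bmod C)_i\in(\C^5/C)^{b-1},\qquad s_2=(q_i)_i\in(C^\perp)^{b-1}.\]
Here $Z(s_1)=Z\cap O$, while $Z(s_2)=(Z_W\cap W^\circ)\times\A^{5(b-1)}$ is smooth of the expected codimension. By Lemmas \ref{L:swap} and \ref{L:Z}, $[Z(s_2)]$ vanishes in $\RCH_*(O,\mathbf f)$. By \eqref{E:red}, $[Z_W]$ vanishes in $\RCH_{d+5}(W^\circ,\mathbf g)$. This holds for all $g$, hence also over the function field $K$ of the space of forms $g$.

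\emph{Step 2: the boundary.} Put $\partial W=W\setminus W^\circ$. By Step 1, the class $[Z_W]$ over $K$ comes from $\RCH_{d+5}(\partial W_K,\mathbf g)$. The function $\mathbf g$ is linear in $g$. By Lemma \ref{L:red}, the last group is therefore a quotient of $\CH_{d+5}(Y\cap\partial W)$, where $Y\subset W$ is the common zero locus of all the $\mathbf g$.

Let $(t_\alpha,u_\alpha,y_\alpha)_\alpha$ be a point of $Y$, with $u_\alpha\in U$ and $y_\alpha\in\C^b$. Then $\sum t_\alpha^iy_\alpha^3=0$ in $\Sym^3\C^b$ for $0\leq i\leq3$. By \eqref{E:lagrange}, $y_\alpha=\mu_\alpha y$ for some $y$, with $\mu_\alpha^3=\ell_\alpha(t)$. If $y\neq0$, the forms $g$ that are linear in $u$ give $\sum t_\alpha^i\mu_\alpha^2u_\alpha=0$ for $0\leq i\leq2$. By \eqref{E:lagrange} again, the point lies on $Z_W$. Thus
\[Y=Z_W\cup(\Conf\times Y_U),\qquad Y_U=\Bigl\{(u_\alpha)\in U^5:\sum u_\alpha^3=0\Bigr\}.\]
The set $Z_W\cap\partial W$ has dimension $d+4$. A point of $Y_U$ is a linear map $U^*\to\C^5$ whose image lies in the Fermat cone, hence in a plane belonging to $\Sigma$. So $\dim Y_U\leq2a+2\leq d$, and the second inequality is strict if $b\geq3$. This gives the relation over $K$, with $\zeta$ a combination of components of $Y_U$. It specializes to every $g$ with $\mathbf g\neq0$.
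\end{proof}

\section{Linear subspaces of Fermat cubics}\label{S:fermat}

In this section, $n\geq5$ and $n\notin\mathcal E$.

\subsection{The construction}
For an integer $r_c\geq1$, define $d_c$ and $z_c$ by
\[3d_c-1=5r_c-z_c,\qquad z_c\in\{0,1,2\}.\]
For $r_c=1,2,3,4$ this gives $(d_c,z_c)=(2,0),(3,2),(5,1),(7,0)$. Adding $3$ to $r_c$ adds $5$ to $d_c$. We always have $r_c<d_c\leq2r_c$, and $d_c\leq2r_c-1$ if $r_c\geq2$.

We choose integers $r_1,\dots,r_J$, disjoint subsets $I_c\subset\{1,\dots,5\}$ of size $z_c$, and indices $e_c\in\{1,\dots,5\}\setminus I_c$, as follows. Write $n=n_0+5l$ with $l\geq0$ and $n_0$ in the table below. Take the row of $n_0$, and add $3l$ to $r_1$.
\[
\begin{array}{c|l|l|l}
n_0&(r_c)&\text{nonempty }I_c&(e_c)\\\hline
5&(2,2)&I_1=\{2,3\},\ I_2=\{4,5\}&(1,1)\\
7&(2,2,1,1)&I_1=\{1,4\},\ I_2=\{2,3\}&(3,4,1,2)\\
8&(2,3,1,1)&I_1=\{3,4\},\ I_2=\{5\}&(1,2,1,2)\\
21&(2,4,4,4,1,1)&I_1=\{4,5\}&(1,2,3,3,1,2)\\
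34&(3,4,4,4,4,4,1,1)&I_1=\{5\}&(1,2,3,3,4,4,1,2)
\end{array}
\]
Put $a=\sum(d_c-r_c)$ and $b=\sum(2r_c-d_c)$, so that $d=2a+b=\sum d_c$. The following properties are read off from the table.
\begin{enumerate}[(a)]
\item We have $N=a+3b-1$ and $a,b\geq2$. If $b=2$, then $r_1=2$.
\item For each $\alpha$, the integer $\sum_cr_c-\#\{c:\alpha\in I_c\}+\#\{c:e_c=\alpha\}$ is divisible by $3$.
\item Either no $r_c$ equals $1$, or exactly two do, and the corresponding $e_c$ are $1$ and $2$.
\end{enumerate}

Let $t\in\Conf$. For each $c$ we make the following choices, omitting $c$ from the notation where possible. Take a rational function $\varphi=A_1/A_0$ of degree $r_c$ in a variable $p$. If $r_c=1$, we take $A_1=p$ and $A_0=1$. Otherwise $A_0,A_1$ are general polynomials of degree $r_c$, so that $\Wr=A_1'A_0-A_1A_0'$ has $2r_c-2$ simple roots, none of which lies over a $t_\alpha$. For each $\alpha\in I_c$, \emph{discard} one point of $\varphi^{-1}(t_\alpha)$. Write
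\[\prod_{\alpha=1}^5(A_1-t_\alpha A_0)=\sigma\Pi,\]
where $\sigma$ vanishes at the discarded points and $\Pi$ is monic, with the $3d_c-1$ remaining points $p_i$ as roots. Number these so that $p_0$ lies over $t_{e_c}$. Put $\lambda_i=1/\Pi'(p_i)$. The residue theorem gives
\begin{equation}\label{E:res}
\sum_i\lambda_iR(p_i)=0\qquad\text{for }\deg R\leq3d_c-3.
\end{equation}
Hence the Fermat form vanishes on the $d_c$-dimensional space
\[\Lambda_c=\bigl\{(\lambda_i^{1/3}P(p_i))_i:\deg P\leq d_c-1\bigr\}\subset\C^{3d_c-1},\]
which is a generalized Reed--Solomon code. Put $\nu=3d-J$ and $\Lambda=\bigoplus\Lambda_c\subset\C^\nu$. Then $\PP\Lambda$ lies on the Fermat cubic $\Phi\subset\PP^{\nu-1}$.

All these choices, together with cube roots $\mu_\alpha$ of $\ell_\alpha(t)$, are parameterized by a smooth variety $S$, \'etale over the space of $t$ and of the pairs $(A_0,A_1)$. We obtain a family of linear spaces $\PP\Lambda$, parameterized by $S$, on the \emph{fixed} cubic $\Phi$.

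Let $\epsilon\in\HH^1(\Phi,T_\Phi(-3))$ be the class of the normal sequence of $\Phi$. Let $\mathfrak m$ be the product of the $J$ coordinates that correspond to the points $p_0$. Put $q=\nu-2d=\sum(d_c-1)>0$. Since $K_\Phi=\OO(3-\nu)$, we have a class
\[\omega=\mathfrak m\,\epsilon^{d-1}\in\HH^{d-1}\bigl(\Phi,{\textstyle\bigwedge^{d-1}}T_\Phi\otimes K_\Phi\bigr)=\HH^{d-1}(\Phi,\Omega_\Phi^{q+d-1}).\]
When the coordinates are multiplied by cube roots of unity, $\omega$ transforms like the monomial $\mathfrak m\cdot x_1\cdots x_\nu$.

Any family of $(d-1)$-cycles on $\Phi$ parameterized by $S$ carries $\omega$ to a holomorphic $q$-form on $S$. Let $\eta$ be the form obtained from the family $\PP\Lambda$. Theorem \ref{T:rho} follows from the next two propositions.

\subsection{The form vanishes if $\rho$ does}

\begin{prop}\label{P:zero}
If $\rho=0$ for very general $X$, then $\eta=0$.
\end{prop}

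\begin{proof}
\emph{Step 1: a cubic bundle.} Fix a point of $S$. For each $c$, let $\MM_c=\OO(d_c-1-r_c)$ on the $p$-line, and let $\KK_c=\varphi_*\MM_c$. We have $\HH^0(\KK_c(-1))=\HH^1(\KK_c)=0$ and $h^0(\KK_c)=d_c-r_c$. Hence $\KK=\bigoplus\KK_c$ is isomorphic to $\OO^a\oplus\OO(-1)^b$. The sections of $\KK_c(\infty)$ are the $P/A_0$ with $\deg P\leq d_c-1$.

Since $z_c+3\deg\MM_c=2r_c-2$, a local section $\theta$ of $\MM_c$ defines a rational function $\sigma\theta^3/\Wr$. Its poles are bounded by the ramification divisor of $\varphi$, so its trace is regular. This defines a cubic form on $\KK_c$. We take $g$ to represent the sum of these forms.

The fiber $W_t$ is the direct sum of the lines $\MM_{c,p}$, where $p$ runs over the points above the $t_\alpha$. If $p_i$ lies over $t_\alpha$, we choose the coordinate $x_i$ on $\MM_{c,p_i}$ which takes the value $\lambda_i^{1/3}P(p_i)$ on $\mu_\alpha(P/A_0)(p_i)$. Differentiating $\sigma\Pi$ at $p_i$ gives
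\[\lambda_i=\ell_\alpha(t)\,\frac{\sigma}{A_0^3\,\Wr}(p_i).\]
Therefore $\mathbf g|_{W_t}=\sum x_i^3$, the discarded points contributing nothing. The resulting projection $W_t\to\C^\nu$ maps the linear spaces in the fiber of $Z_W$ isomorphically onto the translates $\tau\Lambda$. Here $\tau$ multiplies all coordinates over $t_\alpha$ by a cube root of unity $\tau_\alpha$.

The projection is also injective on $U^5$, where $U=\HH^0(\KK)=\bigoplus\HH^0(\MM_c)$. Indeed, if $r_c\geq2$, a nonzero section of $\MM_c$ has at most $r_c-2$ zeros, and if $r_c=1$ no point is discarded.

\emph{Step 2: a relation on $\Phi$.} Let $\mathbf X\subset\PP(W)=\Conf\times\PP^{5(a+b)-1}$ be the hypersurface $\mathbf g=0$. By Proposition \ref{P:bundle}, the class $[\PP Z_W]-\Conf\times\PP\zeta$ lies in $h\cdot\CH_*(\mathbf X)$. Since $3h\gamma=\iota^!\iota_*\gamma$ for the inclusion $\iota$ of $\mathbf X$ in $\PP(W)$, this class is a rational multiple of a power of $h$.

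The total space $\mathbf X$ is smooth along the fiber $\mathbf X_t$. To see this, write $\mathbf g=\sum_\alpha\sum_p\kappa_p(t_\alpha)x_p^3$ analytically near $t$. The coefficient $\kappa_p$ vanishes only for discarded points, and then to first order. At a singular point, all coordinates that are not discarded must vanish. At most one point is discarded over each $t_\alpha$, because the $I_c$ are disjoint. So the derivatives in the $t_\alpha$ force the other coordinates to vanish too, which is impossible.

The fiber $\mathbf X_t$ is a cone over $\Phi$. Its blow-up $\widetilde\Phi$ along the vertex is a projective bundle $\PP(\OO(-1)\oplus\OO^{\oplus z})$ over $\Phi$, where $z=\sum z_c$. Pull the relation back from the smooth locus of $\mathbf X$ to $\widetilde\Phi$, and push it forward to $\Phi$. Our cycles are flat over $\Conf$, after normalizing $\PP Z_W$, and they avoid the vertex by Step 1. We obtain
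\begin{equation}\label{E:relation}
\sum_\tau[\PP(\tau\Lambda)]-\zeta'\in\Q\,h^{\nu-1-d}\subset\CH_{d-1}(\Phi),
\end{equation}
where $\tau$ runs over the $3^4$ possibilities modulo scalars, and $\zeta'$ is the image of $\PP\zeta$.

The degree of the left-hand side is constant on $S$, so its class is constant. By Mumford's theorem, in the form given by the Bloch--Srinivas argument \cite[\S10.2]{Voisin}, the family \eqref{E:relation} carries $\omega$ to zero. By (b), each $\tau$ fixes $\omega$, so the sum over $\tau$ contributes $3^4\eta$. This proves the proposition if $b\geq3$.

\emph{Step 3: the case $b=2$.} We show that the family $\zeta'$ carries $\omega$ to zero. By (a), $r_1=2$ and $\MM_1$ is trivial. The value of the cubic form on a generator of $\HH^0(\MM_1)$ is a regular function on $\PP^1$, hence constant. It is nonzero, because over $t_\alpha$ with $\alpha\in I_1$ it consists of a single nonzero term.

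Let $x,x'$ be the two coordinates with $c=1$ over $t_{e_1}$. By what precedes, on the image of $U^5$ the pair $(x,x')$ is proportional to a point $(\xi,\xi')$ of the affine curve $E=\{\xi^3+\xi'^3=1\}$. After an \'etale base change, this point depends algebraically on the point of $S$. The family $\zeta'$ then factors through
\[\psi\colon E\times\Phi'\to\Phi,\qquad\bigl((\xi,\xi'),[x'':\cdots]\bigr)\mapsto[\xi x'':\xi'x'':\cdots],\]
where $\Phi'$ is the Fermat cubic in $\nu-1$ variables.

It suffices to show that $\psi^*\omega=0$. Exactly one of $x,x'$ divides $\mathfrak m$, so $\psi^*\omega$ is invariant under multiplication of $x''$ by cube roots of unity. The quotient of $\Phi'$ by this action is a projective space. By the K\"unneth formula, $\psi^*\omega$ is then fixed by all diagonal automorphisms of $\Phi'$. But $\omega$ has a nontrivial character in each of the other coordinates. Hence $\psi^*\omega=0$.
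\end{proof}

\subsection{The form does not vanish}

\begin{prop}\label{P:nonzero}
The form $\eta$ is nonzero.
\end{prop}

\begin{proof}
\emph{Step 1: a criterion.} Fix a point of $S$ and put $Q=\C^\nu/\Lambda$. The normal bundle $\NN$ of $\PP\Lambda$ in $\Phi$ fits into a sequence
\[0\to\NN\to Q\otimes\OO(1)\to\OO(3)\to0,\]
in which $v\in Q$ acts by the quadric $3\sum v_ix_i^2|_\Lambda$. The class $\bar\epsilon$ of this sequence is the image of $\epsilon$. A choice of $q$ tangent vectors to $S$ gives sections $\xi_1,\dots,\xi_q$ of $\NN$. The value of $\eta$ on these vectors is obtained by contracting $\omega|_{\PP\Lambda}$ with the $\xi_i$ and integrating over $\PP\Lambda$. Up to a nonzero constant, it is
\begin{equation}\label{E:value}
\mathfrak m\,\bar\epsilon^{\,d-1}\wedge\xi_1\wedge\dots\wedge\xi_q\in\HH^{d-1}(\det\NN\otimes K_\Phi)=\HH^{d-1}(\PP\Lambda,\OO(-d))=\C.
\end{equation}

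Suppose that $Q_0\subset Q$ has dimension $d$ and that its quadrics have no common zero on $\PP\Lambda$. Let $\mathfrak a\subset\Sym\Lambda^*$ be the ideal they generate, and let $\NN_0=\ker(Q_0\otimes\OO(1)\to\OO(3))$. Then $\NN_0$ has rank $d-1$, we have $\NN/\NN_0=(Q/Q_0)\otimes\OO(1)$, and $\bar\epsilon$ is the image of the corresponding class $\epsilon_0\in\HH^1(\NN_0(-3))$. Up to a nonzero constant,
\[\epsilon_0^{d-1}\in\HH^{d-1}(\OO(-2d))=(\Sym^d\Lambda^*)^*\]
is the class of the Koszul complex of the $d$ quadrics. By Macaulay's theorem \cite[\S6.2.2]{Voisin}, the kernel of this functional is the degree $d$ part of $\mathfrak a$. Thus \eqref{E:value} is nonzero provided that
\begin{equation}\label{E:criterion}
\mathfrak m\cdot\det(\xi_1,\dots,\xi_q\bmod Q_0)\notin\mathfrak a.
\end{equation}

\emph{Step 2: the normal vector fields.} We have $Q=\bigoplus Q_c$ with $Q_c=\C^{3d_c-1}/\Lambda_c$. By \eqref{E:res}, the pairing $\langle v,R\rangle=\sum\lambda_i^{2/3}v_iR(p_i)$ identifies $Q_c$ with the dual of the space of polynomials $R$ of degree at most $2d_c-2$. The quadric attached to $v$ is $P\mapsto3\langle v,P^2\rangle$.

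Let the $p_i$ move with velocities $\dot p_i$, and let $\xi\colon\Lambda_c\to Q_c$ be the resulting normal field. Then
\begin{equation}\label{E:xi}
\langle\xi(P),R\rangle=\sum_i\bigl(\lambda_i\dot p_iP'R+\tfrac13\dot\lambda_iPR\bigr)(p_i)
=\frac13\sum_i\lambda_i\dot p_i\,(2P'R-PR')(p_i).
\end{equation}
The second equality comes from differentiating \eqref{E:res} for the polynomial $PR$. For $w\in\C$, define $\xi_w$ by
\[\langle\xi_w(P),R\rangle=(2P'R-PR')(w).\]

Suppose that $r_c\geq2$, and vary $(A_0,A_1)$ while keeping $t$ and the other pairs fixed. Then
\[\dot p_i=\frac{A_1\dot A_0-\dot A_1A_0}{\Wr}(p_i).\]
Since $A_0$ and $A_1$ are coprime, the numerator can be any polynomial of degree at most $2r_c$. For each root $w$ of $\Wr$, we can therefore arrange that $\dot p_i=1/(p_i-w)$. By Lagrange interpolation, \eqref{E:xi} then equals $-\langle\xi_w(P),R\rangle/(3\Pi(w))$. As $d_c-1\leq2r_c-2$, we may choose distinct roots $w_1,\dots,w_{d_c-1}$ of $\Wr$. We obtain $d_c-1$ tangent vectors to $S$ which induce $\xi_{w_1},\dots,\xi_{w_{d_c-1}}$ on $\Lambda_c$ and zero on the other summands.

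If two of the $r_c$ equal $1$, we add the tangent vectors $\partial/\partial t_1$ and $\partial/\partial t_2$. For these two summands the $p_i$ are the $t_\alpha$, so $\partial/\partial t_\alpha$ induces a nonzero multiple of $\xi_{t_\alpha}$ on each. By (c), we may set $(p_0,w_1)=(t_1,t_2)$ for one summand and $(p_0,w_1)=(t_2,t_1)$ for the other. In all cases we now have $q$ tangent vectors.

\emph{Step 3: the determinant.} By Hermite interpolation, $Q_c$ has the basis
\[R\mapsto R(p_0),\qquad R\mapsto R(w_i),\qquad R\mapsto R'(w_i)\qquad(1\leq i\leq d_c-1).\]
Let $Q_0$ be spanned by the functionals of the first two kinds, for all $c$. The linear forms $P(p_0)$ and $P(w_i)$, for all $c$, are coordinates on $\Lambda$, and $\mathfrak a$ is generated by their squares. Up to a nonzero constant, $\mathfrak m|_\Lambda$ is the product of the $J$ coordinates $P(p_0)$. Modulo $Q_0$, the field $\xi_{w_i}$ is $-P(w_i)$ times the basis vector $R\mapsto R'(w_i)$.

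The matrix in \eqref{E:criterion} is block triangular. Each $c$ with $r_c\geq2$ gives a diagonal block with entries $-P(w_i)$. The two summands with $r_c=1$, if present, give one $2\times2$ block. Its diagonal entries are nonzero multiples of their coordinates $P(w_1)$. Its off-diagonal entries are multiples of their coordinates $P(p_0)$, and so lie in $\mathfrak a$ after multiplication by $\mathfrak m$. Modulo $\mathfrak a$, the polynomial in \eqref{E:criterion} is therefore a nonzero multiple of the product of all $d$ coordinates. This product is not in the ideal of their squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rho}]
The cubics for which $\rho=0$ form a countable union of closed subsets of $B$. By Propositions \ref{P:zero} and \ref{P:nonzero}, this union is not all of $B$.
\end{proof}

\begin{rmk}
A summand with $r_c=1$ moves only with $t$, and five points on a line have two moduli. So at most two such summands can be used. This is why the last two rows of the table begin only at $n=21$ and $n=34$, and it is the sole reason for the set $\mathcal E$.
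\end{rmk}

\end{document}
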